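\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lm}{\lambda}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Graded Cartan determinants]{A short proof of the graded Cartan determinant formula for the Iwahori-Hecke algebra of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product formulas of Ando, Suzuki and Yamada for the graded Cartan determinant are given a short proof. The combinatorial identities follow by deleting equal parts from a partition. The determinant itself is found by comparing two matrices of inner products on the Fock space, without vertex operators. A block version is obtained in the same way.
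\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq2$ be an integer, not necessarily prime, and let $H_n(\zeta)$ be the complex Iwahori-Hecke algebra of $\mathfrak{S}_n$ at a primitive $p$-th root of unity $\zeta$. Its Cartan matrix has a $q$-analogue $C_n(q)$, built from the global crystal basis computed by Lascoux, Leclerc and Thibon \cite{llt}. Brundan and Kleshchev \cite{bk2} identified $C_n(q)$ with the graded Cartan matrix.

The determinant at $q=1$ was computed in \cite{bk1}, and by another method in \cite{bos}. For general $q$, Ando, Suzuki and Yamada \cite{asy} attach two polynomials $w_G(\lm)$ and $w_E(\lm)$ to each $p$-class regular partition $\lm$. Their main result is
\begin{equation}\label{eq;main}
\det C_n(q)=\Delta_{p,n}=\prod_{\lm\in P_{(p)}(n)}w_G(\lm)=\prod_{\lm\in P_{(p)}(n)}w_E(\lm),
\end{equation}
where $\Delta_{p,n}$ is an explicit product over the blocks. The last two equalities form their Theorem 4.1, which they prove by generating functions and an involution on the cells of a family of diagrams. The first equality is quoted from Tsuchioka \cite{t}, who treats all simply-laced types using the vertex operator realization of the basic module and its integral form \cite{cj}. The elementary divisors over $\Q[q,q^{-1}]$ were determined later in \cite{et}.

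Our aim is a simpler proof of all of \eqref{eq;main}. We show that each of its four members equals
\begin{equation}\label{eq;T}
T_n=\prod_{j\geq1}[p]_j^{N_j(n)},\qquad N_j(n)=\sum_{r\geq1}\sharp P_{(p)}(n-pjr),
\end{equation}
where $[p]_j=1+q^{2j}+\dots+q^{2j(p-1)}$. For the three products this takes one short count each, with no diagrams or involution. For the determinant, we extend the global crystal basis to a basis of the whole Fock space and compute the Gram determinant of that basis in two ways. The outside facts needed are the theory of cores and quotients, the unitriangularity of the global crystal basis, and basic properties of symmetric functions.

Several ingredients are borrowed. The numbers $N_j(n)$ occur in \cite[Section 5]{asy}, and the involution there also starts by splitting off equal parts. Counting multiplicities through partitions of smaller numbers is a classical device; see \cite{bos} for its use with Cartan determinants. Our operators $V_k$ are, up to normalization, those of \cite{llt2}, written in terms of Lam's ribbon operators \cite{lam}. Lemma \ref{lem;comm} is known from \cite{kms,llt2}, and we prove it by a check on four positions of the abacus. Lemma \ref{lem;tri} is an elementary counterpart of the tensor product theorem in \cite{lt}. Lemma \ref{lem;gram} uses cores with widely separated runners, as in \cite{ct,lm}, and diagonalization by power sums, as in \cite{bk1,t}. We do not know an earlier source for the comparison in Section \ref{sec;pfdet}, which takes the place of the vertex operator realization.

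The paper is arranged as follows. Section \ref{sec;partitions} contains notation and the counting lemma. In Section \ref{sec;formulas} we define the three products and state that they equal $T_n$ (Theorem \ref{th;comb}). The proof is in Section \ref{sec;pfcomb}, and at that point Theorem 4.1 of \cite{asy} is established. Section \ref{sec;cartan} introduces $C_n(q)$ and the ribbon operators, and Section \ref{sec;pfdet} proves $\det C_n(q)=T_n$ (Theorem \ref{th;det}). Section \ref{sec;block} treats single blocks.

\section{Partitions}\label{sec;partitions}

We write $m_i(\lm)$ for the number of parts of $\lm$ equal to $i$, and $\lm'$ for the conjugate partition. Let $P(n)$ be the set of partitions of $n$. It contains the set $P^{(p)}(n)$ of \emph{$p$-regular} partitions (all $m_i<p$) and the set $P_{(p)}(n)$ of \emph{$p$-class regular} partitions (no part divisible by $p$). Let $M_l(d)$ be the set of $l$-tuples of partitions of total size $d$, and let $c_p(n)$ be the number of $p$-cores of size $n$. Put
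$$\pi(n)=\sharp P(n),\qquad b(n)=\sharp P_{(p)}(n)=\sharp P^{(p)}(n),\qquad a(d)=\sharp M_{p-1}(d).$$
All these numbers are zero at negative arguments.

For a $p$-core $\chi$, there are $\sharp M_p(d)$ partitions of $|\chi|+pd$ with core $\chi$ \cite[Section 2.7]{jk}. Thus $\sum_n c_p(n)x^n=\phi(x^p)^p/\phi(x)$, where $\phi(x)=\prod_{i\geq1}(1-x^i)$. Multiplying by $\sum_d a(d)x^{pd}=\phi(x^p)^{1-p}$ gives $\phi(x^p)/\phi(x)=\sum_n b(n)x^n$, that is,
\begin{equation}\label{eq;cores}
\sum_{d}c_p(n-pd)\,a(d)=b(n).
\end{equation}

\begin{lemma}\label{lem;del}
Let $i,s\geq1$. The condition $m_i\geq s$ holds for exactly
\begin{enumerate}
\item[(i)] $b(n-is)$ elements of $P_{(p)}(n)$, provided $p\nmid i$;
\item[(ii)] $\pi(n-is)$ elements of $P(n)$;
\item[(iii)] $a(n-is)$ elements of $M_{p-1}(n)$, when imposed on the last component.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $s$ parts equal to $i$ is a bijection onto the corresponding set for $n-is$.
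\end{proof}

\section{Determinant formulas}\label{sec;formulas}

We recall the definitions of \cite{asy}. Every positive integer can be written uniquely as $s=ip^c$ with $p\nmid i$ and $c\geq0$. Put $(s)_{[p]}=[p]_i[p]_{ip}\cdots[p]_{ip^{c-1}}$, and for $\lm\in P_{(p)}(n)$ define
$$w_E(\lm)=\prod_{p\nmid i}\ \prod_{s=1}^{m_i(\lm)}(s)_{[p]}.$$

The \emph{Glaisher correspondence} makes $\lm$ into a $p$-regular partition by repeatedly merging $p$ parts equal to $j$ into one part $pj$. The weight $w_G(\lm)$ has one factor $[p]_j$ for each such merger. For $p\nmid i$, parts equal to $i$ are merged $\floor{m_i/p}$ times, the resulting parts $ip$ are merged $\floor{m_i/p^2}$ times, and so on. Hence
$$w_G(\lm)=\prod_{p\nmid i}\ \prod_{c\geq0}[p]_{ip^c}^{\floor{m_i(\lm)/p^{c+1}}}.$$
Finally, set
\begin{gather*}
A_j(d)=\sum_{\lm\in P(d)}\frac{m_j(\lm)}{p-1}\prod_{i\geq1}\binom{p-2+m_i(\lm)}{m_i(\lm)},\\
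\Delta_{p,n}=\prod_{d\geq0}\ \prod_{j\geq1}[p]_j^{\,c_p(n-pd)A_j(d)}.
\end{gather*}

\begin{theorem}\label{th;comb}
For all $p\geq2$ and $n\geq0$,
$$\Delta_{p,n}=\prod_{\lm\in P_{(p)}(n)}w_G(\lm)=\prod_{\lm\in P_{(p)}(n)}w_E(\lm)=T_n.$$
\end{theorem}

For instance, when $p=2$ and $n=6$ the weights are
$$
\begin{array}{c|cccc}
\lm&(1^6)&(1^3\,3)&(3^2)&(1\,5)\\ \hline
w_G&[2]_1^3[2]_2&[2]_1&[2]_3&1\\
w_E&[2]_1^2[2]_2[2]_3&[2]_1&[2]_1&1
\end{array}
$$
Both rows have product $[2]_1^4[2]_2[2]_3$. The exponents are $b(4)+b(2)+b(0)$, $b(2)$ and $b(0)$, as in \eqref{eq;T}.

\section{Proof of Theorem \ref{th;comb}}\label{sec;pfcomb}

Fix $j\geq1$. We check that each product contains the factor $[p]_j$ exactly $N_j(n)=\sum_{r\geq1}b(n-pjr)$ times.

\smallskip\noindent
\emph{The weight $w_G$.} Write $j=ip^c$ with $p\nmid i$. The factor occurs in $w_G(\lm)$ once for each $r\geq1$ with $m_i(\lm)\geq rp^{c+1}$. By Lemma \ref{lem;del}(i), the total is $\sum_r b(n-irp^{c+1})=N_j(n)$.

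\smallskip\noindent
\emph{The weight $w_E$.} The factor occurs in $(s)_{[p]}$ only when $s=jp^{c+1}$ with $c\geq0$, and then once. So it occurs in $w_E(\lm)$ once for each pair $(i,c)$ with $p\nmid i$, $c\geq0$ and $m_i(\lm)\geq jp^{c+1}$. By Lemma \ref{lem;del}(i), the total is $\sum_{i,c}b(n-pj\cdot ip^c)$. This is $N_j(n)$, since $ip^c$ takes every positive integer value once.

\smallskip\noindent
\emph{The product $\Delta_{p,n}$.} The product of binomial coefficients in $A_j(d)$ counts the ways to distribute the parts of $\lm$ among $p-1$ partitions. So $(p-1)A_j(d)$ counts the parts equal to $j$ in all elements of $M_{p-1}(d)$. By symmetry, $A_j(d)$ counts those in the last component, and Lemma \ref{lem;del}(iii) gives
\begin{equation}\label{eq;A}
A_j(d)=\sum_{r\geq1}a(d-jr).
\end{equation}
By \eqref{eq;cores}, the total is $\sum_r\sum_d c_p(n-pd)\,a(d-jr)=\sum_r b(n-pjr)$. \qed

\section{Graded Cartan matrices}\label{sec;cartan}

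The Fock space $\F$ is the $\Q(q)$-vector space with basis all partitions, graded by size. Give it the symmetric bilinear form for which this basis is orthonormal, and denote adjoints by $*$.

Represent $\lm$ by beads at the positions $\lm'_s-s+1$ ($s\geq1$) of $\Z$. The residue classes modulo $p$ are the \emph{runners}. Adding a node of content $-z$ moves a bead from $z$ to $z+1$. For $i\in\Z/p\Z$, call $(z,z+1)$ an \emph{$i$-pair} if $z\equiv-i$. Each pair is in one of the states $00,10,01,11$, where $1$ marks a bead. The states $10$ and $01$ correspond to addable and removable $i$-nodes.

In these terms the Chevalley generator $f_i$ of $U_q(\widehat{\mathfrak{sl}}_p)$ acts as follows \cite[Section 2]{lt}. It is the sum over all ways of changing one $i$-pair from $10$ to $01$. The coefficient is $q^h$, where $h$ is the number of $i$-pairs in state $10$ minus the number in state $01$, both counted at smaller positions.

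Let $\G(\mu)=\sum_\lm d_{\lm\mu}(q)\lm$, for $p$-regular $\mu$, be the lower global crystal basis of the basic module. We need only two of its properties (\cite[Theorem 6.8]{llt}; see also \cite[Section 4]{lt}):
\begin{enumerate}
\item[(G1)] $\G(\mu)$ lies in the span $L$ of the vectors $f_{i_1}\cdots f_{i_r}\emptyset$.
\item[(G2)] $d_{\mu\mu}(q)=1$, and $d_{\lm\mu}(q)=0$ unless $\lm\trianglelefteq\mu$ and $\lm,\mu$ have the same size and $p$-core.
\end{enumerate}
By definition, $D_n(q)=(d_{\lm\mu}(q))_{\lm\in P(n),\,\mu\in P^{(p)}(n)}$ and $C_n(q)={}^tD_n(q)D_n(q)$. So $C_n(q)$ is the Gram matrix of the vectors $\G(\mu)$, $\mu\in P^{(p)}(n)$.

\begin{theorem}\label{th;det}
For all $p\geq2$ and $n\geq0$, we have $\det C_n(q)=T_n$.
\end{theorem}

We prepare three lemmas. Let $u_z$ move a bead from $z$ to $z+p$ and multiply by $(-q)^h$, where $h$ is now the number of beads strictly in between. It acts as zero if $z$ is empty or $z+p$ is occupied. Put
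$$V_k=\sum_{z_1<\dots<z_k}u_{z_1}\cdots u_{z_k},\qquad V_\mu=V_{\mu_1}V_{\mu_2}\cdots.$$
Thus $V_k$ advances $k$ distinct beads by one step along their runners, the highest bead first, and raises the degree by $pk$. For example, if $p=2$ then $V_1\emptyset=(1^2)-q\,(2)$, which is orthogonal to $\G((2))=(2)+q\,(1^2)$.

Write $\lm\cup\mu^p$ for the partition with multiplicities $m_i(\lm)+p\,m_i(\mu)$. Division with remainder shows that every partition has this form for a unique $p$-regular $\lm$ and a unique $\mu$. Order partitions by the lexicographic order of their conjugates.

\begin{lemma}\label{lem;tri}
$V_\mu\lm$ equals $\lm\cup\mu^p$ plus a combination of smaller partitions.
\end{lemma}

\begin{proof}
Advancing the $k$ highest beads passes no bead and adds $p$ to the first $k$ columns. This gives $\lm\cup(k^p)$ with coefficient $1$. For any other choice of $k$ beads, let the $s$-th highest bead be the first that stays, so $s\leq k$. Then the first $s-1$ columns grow by $p$ and the $s$-th grows by less, so the result is smaller. The map $\lm\mapsto\lm\cup(k^p)$ preserves the order, so we may iterate.
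\end{proof}

\begin{lemma}\label{lem;comm}
$V_k$ and $V_k^*$ commute with every $f_i$.
\end{lemma}

\begin{proof}
Fix $i$. By taking adjoints, it suffices to show that $V_k$ commutes with $f_i$ and $f_i^*$. The operator $V_k$ is the coefficient of $t^k$ in $\prod_z(1+tu_z)$, ordered by increasing $z$. Only finitely many factors matter in any given degree. Multiply out the two factors belonging to each $i$-pair. It is then enough to treat
$$u_z\ \ (z\text{ in no $i$-pair}),\qquad u_zu_{z+1}\ \text{ and }\ u=u_z+u_{z+1}\ \ ((z,z+1)\text{ an $i$-pair}).$$
The first case is clear: $u_z$ changes no pair, while $f_i$ and $f_i^*$ preserve the number of beads between $z$ and $z+p$.

The other two operators change only the consecutive pairs $(z,z+1)$ and $(z+p,z+p+1)$. They preserve the number of states $10$ minus the number of states $01$ in these two pairs. Hence they commute with the terms of $f_i$ and $f_i^*$ that change any other pair. Up to a common factor from the pairs at smaller positions, the remaining terms of $f_i$ act on the two pairs as
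$$f=F\otimes1+K\otimes F.$$
Here $F$ sends $10$ to $01$ and kills the other states, and $K$ is diagonal with eigenvalues $1,q,q^{-1},1$ on $00,10,01,11$. The vector
$$\omega=10\otimes01-q\,(01\otimes10)$$
satisfies $f\omega=(1-qq^{-1})\,01\otimes01=0$ and $f^*\omega=(q-q)\,10\otimes10=0$. The vectors $11\otimes00$ and $00\otimes11$ are also killed by $f$ and $f^*$.

We omit the constant factor contributed by the beads between the two pairs. Then $u_zu_{z+1}$ sends $11\otimes00$ to $00\otimes11$ and kills all other states. For $\sigma,\tau\in\{10,01\}$, the operator $u$ acts by
\begin{align*}
\sigma\otimes00&\mapsto00\otimes\sigma,&11\otimes\sigma&\mapsto-q\,(\sigma\otimes11),\\
11\otimes00&\mapsto\omega,&\sigma\otimes\tau&\mapsto\ip{\omega}{\sigma\otimes\tau}\,00\otimes11,
\end{align*}
and kills all other states.

If the two pairs hold an odd number of beads, exactly one of them is in a state $\sigma\in\{10,01\}$, and $f,f^*$ act on it as $F,F^*$. The first row shows that $u$ commutes with them. If the number is even, both $u$ and $u_zu_{z+1}$ are sums of maps $\xi\mapsto\ip{\alpha}{\xi}\beta$ with $\alpha,\beta\in\ker f\cap\ker f^*$. Such a map composes to zero with $f$ and with $f^*$, in either order.
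\end{proof}

Put $\gamma_{\mu\nu}=\ip{V_\mu\emptyset}{V_\nu\emptyset}$, which vanishes unless $|\mu|=|\nu|$. If $|\mu|\geq|\nu|$, then $V_\mu^*V_\nu\emptyset$ has degree at most $0$, so it equals $\gamma_{\mu\nu}\emptyset$. By Lemma \ref{lem;comm}, $V_\mu^*V_\nu$ then acts on all of $L$ as this scalar. Therefore
\begin{equation}\label{eq;pair}
\ip{V_\mu\xi}{V_\nu\eta}=\gamma_{\mu\nu}\ip{\xi}{\eta}\qquad(\xi\in\F,\ \eta\in L,\ |\mu|\geq|\nu|).
\end{equation}

\begin{lemma}\label{lem;gram}
The matrix $\Gamma_k=(\gamma_{\mu\nu})_{\mu,\nu\in P(k)}$ has determinant
$$\det\Gamma_k=\prod_{\mu\in P(k)}\prod_{j\geq1}[p]_j^{m_j(\mu)}.$$
\end{lemma}

\begin{proof}
For $0\leq l<p$, let runner $l$ be $-l+p\Z$. Starting from $\emptyset$, slide all beads on runner $l$ by $k(p-1-2l)$ steps. These shifts sum to zero, so the result is a $p$-core $\rho$. A core is $p$-regular, and (G2) gives $\G(\rho)=\rho$. Thus $\rho\in L$, and $\gamma_{\mu\nu}=\ip{V_\mu\rho}{V_\nu\rho}$ by \eqref{eq;pair}.

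The highest beads of successive runners of $\rho$ are more than $2pk$ apart. So during the first $k$ moves, a bead advancing on runner $l$ passes one bead on each of the runners $0,\dots,l-1$ and no others. Each such move contributes $(-q)^l$.

Describe a configuration by partitions $\kappa^{(0)},\dots,\kappa^{(p-1)}$, where $\kappa^{(l)}_s$ is the number of steps made by the $s$-th highest bead on runner $l$. Identify it with the product of Schur functions $\prod_l s_{\kappa^{(l)}}(\bx_l)$ in $p$ separate alphabets. This is an isometry for the Hall inner product. We use the standard facts in \cite[I.4--I.6]{mac}.

Advancing distinct beads adds a vertical strip to each $\kappa^{(l)}$. By the Pieri rule, $V_\mu\rho=\theta(e_\mu)$ for $\mu\in P(k)$, where $\theta$ evaluates a symmetric function on the union of the alphabets $(-q)^l\bx_l$. On power sums,
$$\theta(\ps_j)=\sum_l(-q)^{lj}\,\ps_j(\bx_l).$$
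The adjoint of multiplication by $\theta(\ps_j)$ is the derivation $j\sum_l(-q)^{lj}\,\partial/\partial\ps_j(\bx_l)$. It sends $\theta(\ps_j)$ to $j[p]_j$ and kills $\theta(\ps_m)$ for $m\neq j$. Hence
$$\ip{\theta(\ps_\mu)}{\theta(\ps_\nu)}=\ip{\ps_\mu}{\ps_\nu}\prod_j[p]_j^{m_j(\mu)}.$$
So $\theta$ multiplies the Gram determinant of the basis $(\ps_\mu)_{\mu\in P(k)}$ by the asserted product, and therefore does the same to every basis in degree $k$. The basis $(e_\mu)$ is a unitriangular transform of the Schur functions, so its Gram determinant is $1$.
\end{proof}

\section{Proof of Theorem \ref{th;det}}\label{sec;pfdet}

Consider the pairs $(\mu,\lm)$ with $\lm$ $p$-regular and $p|\mu|+|\lm|=n$, grouped according to $k=|\mu|$. Let $X$ and $Y$ be the matrices whose columns express
$$V_\mu\lm\qquad\text{and}\qquad V_\mu\G(\lm),$$
respectively, in the basis $P(n)$. They are square, and $\det X=\pm1$ by Lemma \ref{lem;tri}. Thus
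$$\det({}^tYY)=\det({}^tXY)^2.$$

Both sides can be read off from \eqref{eq;pair} and (G1). The matrix ${}^tYY$ is block diagonal, with blocks $\Gamma_k\otimes C_{n-pk}(q)$. The matrix ${}^tXY$ is block triangular, with diagonal blocks $\Gamma_k\otimes D'_{n-pk}$, where $D'_m$ consists of the $p$-regular rows of $D_m(q)$. By (G2), $\det D'_m=1$. So the equality reads
$$\prod_k(\det\Gamma_k)^{b(n-pk)}\,(\det C_{n-pk}(q))^{\pi(k)}=\prod_k(\det\Gamma_k)^{2b(n-pk)}.$$
Since $\det\Gamma_k\neq0$, we obtain
\begin{equation}\label{eq;rec}
\prod_{0\leq k\leq n/p}(\det C_{n-pk}(q))^{\pi(k)}=\prod_{0\leq k\leq n/p}(\det\Gamma_k)^{b(n-pk)}.
\end{equation}
By Lemmas \ref{lem;gram} and \ref{lem;del}(ii), the exponent of $[p]_j$ on the right is
$$\sum_k\sum_{r\geq1}\pi(k-jr)\,b(n-pk)=\sum_k\pi(k)\sum_{r\geq1}b(n-pk-pjr)=\sum_k\pi(k)N_j(n-pk).$$
Hence the right-hand side of \eqref{eq;rec} is $\prod_kT_{n-pk}^{\pi(k)}$. As $\pi(0)=1$, induction on $n$ gives $\det C_n(q)=T_n$. \qed

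\medskip
Theorems \ref{th;comb} and \ref{th;det} together prove \eqref{eq;main}.

\section{Block version}\label{sec;block}

For a $p$-core $\chi$, let $C_{\chi,d}(q)$ be the block of $C_{|\chi|+pd}(q)$ indexed by the partitions with core $\chi$. Let $o_p(m)$ be the number of digits of $m$ in base $p$, with $o_p(0)=0$. Following \cite{asy}, put
$$w_H(\mu)=\prod_{j\geq1}\prod_{p\nmid i}[p]_j^{\,o_p(\floor{m_i(\mu)/j})}.$$
The same arguments recover Tsuchioka's block formula \cite{t} and \cite[Theorem 4.3]{asy}.

\begin{theorem}
For every $p$-core $\chi$ and every $d\geq0$,
$$\det C_{\chi,d}(q)=\prod_{j\geq1}[p]_j^{A_j(d)}=\prod_{(\mu^{(1)},\dots,\mu^{(p-1)})\in M_{p-1}(d)}w_H(\mu^{(p-1)}).$$
\end{theorem}

\begin{proof}
All partitions occurring in $V_\mu\lm$ and $V_\mu\G(\lm)$, including $\lm\cup\mu^p$, have the same core as $\lm$. So $X$ and $Y$ split according to cores. If $a'(d)$ is the size of $C_{\chi,d}(q)$, the decomposition $\lm\cup\mu^p$ gives $\sum_k\pi(k)a'(d-k)=\sharp M_p(d)$, whence $a'=a$. On the part belonging to $\chi$, the argument of Section \ref{sec;pfdet} yields
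$$\prod_{k=0}^d(\det C_{\chi,d-k}(q))^{\pi(k)}=\prod_{k=0}^d(\det\Gamma_k)^{a(d-k)}.$$
The exponent of $[p]_j$ on the right is $\sum_k\pi(k)\sum_{r\geq1}a(d-k-jr)$, which is $\sum_k\pi(k)A_j(d-k)$ by \eqref{eq;A}. Induction on $d$ gives the first equality.

For the second, $o_p(\floor{m/j})$ is the number of $c\geq0$ with $m\geq jp^c$. By Lemma \ref{lem;del}(iii), the exponent of $[p]_j$ in the last product is
$$\sum_{p\nmid i}\sum_{c\geq0}a(d-j\cdot ip^c)=\sum_{r\geq1}a(d-jr)=A_j(d).\qedhere$$
\end{proof}

\begin{thebibliography}{LLT2}

\bibitem[ASY]{asy} M. Ando, T. Suzuki and H.-F. Yamada, \emph{Combinatorics for graded Cartan matrices of the Iwahori-Hecke algebra of type $A$}, Ann. Comb. 17 (2013); arXiv:1005.1134.

\bibitem[BOS]{bos} C. Bessenrodt, J. B. Olsson and R. P. Stanley, \emph{Properties of some character tables related to the symmetric groups}, J. Algebraic Combin. 21 (2005); arXiv:math/0403110.

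\bibitem[BK1]{bk1} J. Brundan and A. Kleshchev, \emph{Cartan determinants and Shapovalov forms}, Math. Ann. 324 (2002); arXiv:math/0111306.

\bibitem[BK2]{bk2} J. Brundan and A. Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009), 1883--1942.

\bibitem[CJ]{cj} V. Chari and N. Jing, \emph{Realization of level one representations of $U_q(\hat{\mathfrak g})$ at a root of unity}, Duke Math. J. 108 (2001).

\bibitem[CT]{ct} J. Chuang and K. M. Tan, \emph{Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module}, J. Algebra 248 (2002), 765--779.

\bibitem[ET]{et} A. Evseev and S. Tsuchioka, \emph{On graded Cartan invariants of symmetric groups and Hecke algebras}, Math. Z. 285 (2017); arXiv:1503.00921.

\bibitem[JK]{jk} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

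\bibitem[KMS]{kms} M. Kashiwara, T. Miwa and E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995).

\bibitem[L]{lam} T. Lam, \emph{Ribbon Schur operators}, European J. Combin. 29 (2008); arXiv:math/0409463.

\bibitem[LLT1]{llt} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996), 205--263.

\bibitem[LLT2]{llt2} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall-Littlewood functions, quantum affine algebras and unipotent varieties}, J. Math. Phys. 38 (1997); arXiv:q-alg/9512031.

\bibitem[LM]{lm} B. Leclerc and H. Miyachi, \emph{Some closed formulas for canonical bases of Fock spaces}, Represent. Theory 6 (2002); arXiv:math/0104107.

\bibitem[LT]{lt} B. Leclerc and J.-Y. Thibon, \emph{Canonical bases of $q$-deformed Fock spaces}, Internat. Math. Res. Notices (1996); arXiv:q-alg/9602025.

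\bibitem[M]{mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[T]{t} S. Tsuchioka, \emph{Graded Cartan determinants of the symmetric groups}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1205.0185.

\end{thebibliography}

\end{document}
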